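\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\F{\mathbb F}
\def\g{\mathfrak g}
\def\Lie{{\rm Lie}}

\begin{document}
\title{\bf Lowering-Raising tuples and\\ the principal $\mathfrak{sl}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Terwilliger classified the triples of linear transformations in which any
two form a lowering-raising (or LR) pair. We extend his classification to
any number of elements, and to the Lie algebra of any split simply connected
simple group over any field. Apart from his triples, every LR tuple with at
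least three members comes from one of three families indexed by a projective
line. The first family lies in the principal $\mathfrak{sl}_2$. The second is
attached to $\mathfrak{osp}(1|2)$. The third exists only in characteristic $2$,
for the types $G_2$, $B_3$, $D_4$.
\end{abstract}

\section{Introduction}

\noindent Lowering-raising triples were introduced by Terwilliger \cite{LRT}.
They are modelled on three nilpotent maps that arise from the equitable
presentations of $U_q(\mathfrak{sl}_2)$ \cite{ITW} and $\mathfrak{sl}_2$ \cite{HT}.
The main theorem of \cite{LRT} classifies them over an arbitrary field.
Nomura later found the maps that are tridiagonal on the three
decompositions of an LR triple \cite{N1}, and gave a criterion for extending
an LR pair to an LR triple \cite{N2}. The LR triples also led to the
$\mathbb Z_3$-symmetric down-up algebra \cite{Z3}. These works deal with
three elements, in type $A$. Our purpose is to lift both restrictions.
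\medskip

\noindent We recall the setting of \cite{LRT}. Take a field $\F$ of
characteristic $p\geq 0$, and an $\F$-vector space $V$ of dimension $d+1\geq 2$.
Two maps $e,f\in{\rm End}(V)$ form an LR pair if $V$ is a direct sum of lines
$V_0,\ldots,V_d$ with $eV_i=V_{i-1}$ and $fV_i=V_{i+1}$, where
$V_{-1}=V_{d+1}=0$. An LR triple consists of three maps, any two of which
form an LR pair. For $d\geq 2$ the normalized LR triples fall into nine
families \cite[Sections~26--30]{LRT}, most of which involve a quantum parameter.
\medskip

\noindent The definition makes sense for every root system. Let $\g$ be the Lie
algebra of a split simply connected simple group $G$ over $\F$, with Coxeter number
$h$. We call $e,f\in\g$ an LR pair if, for some split maximal torus and some
system of simple roots, $e$ is a sum of nonzero root vectors, one for each simple
root, and $f$ is such a sum for the negatives of the simple roots. For
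$G={\rm SL}(V)$ this is the previous notion. An LR set is a subset of $\g$, finite
or infinite, in which any two distinct members form an LR pair.
\medskip

\noindent We will construct three LR sets $\lbrace x_t\rbrace$, indexed by
$t\in\mathbb P^1(\F)=\F\cup\lbrace\infty\rbrace$ and called the standard families.
Each is built from a particular LR pair $e,f$ and has $x_\infty=e$.
\begin{center}
\begin{tabular}{c|c|c|c}
family & type of $G$ & characteristic & $x_t$ for $t\in\F$\\ \hline
principal & any & $p=0$ or $p\geq h$ & $f+t[e,f]-t^2e$\\
bipartite & $A_{2m}$ & $p=0$ or $p>m$ & $f+te$\\
exceptional & $G_2$, $B_3$, $D_4$ & $p=2$ & $f+te$
\end{tabular}
\end{center}
Each $x_t$ may be multiplied by a nonzero scalar. In the bipartite family one may
use different scalars on the even and odd parts of $V$. The elements so obtained
are called the associates of $x_t$.
\medskip

\noindent Here are our results.
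\begin{enumerate}
\item[(i)] Consider an LR set with at least three members, and with at least four
if $G$ has type $A$. Then it consists of associates of distinct members of one
standard family (Theorem~\ref{thm:main}). Together with \cite{LRT}, which covers the
one excluded case, this classifies the LR sets of every size $\geq 3$, in every
type, over every field.
\item[(ii)] Up to conjugacy and associates, such a set is determined by its family
and a configuration of points on $\mathbb P^1(\F)$, taken modulo ${\rm PGL}_2(\F)$, or
modulo ${\rm PSL}_2(\F)$ for the exceptional family (Theorem~\ref{thm:similar}).
\item[(iii)] Outside type $A$, a hypothesis weaker than the existence of a third
element is enough. If the Peterson varieties of $e$ and $f$ share a point besides
the two obvious ones, then $e,f$ and this point come from a standard family
(Theorem~\ref{thm:two}).
\end{enumerate}
Thus a quantum parameter occurs only for triples, and only in type $A$. We use
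the Toeplitz matrix technique of \cite{LRT} and a construction from \cite{N2},
but our proofs do not rely on the classification in \cite{LRT}.
\medskip

\noindent Section 2 fixes notation. In Section 3 we attach unipotent maps to an
LR pair. The standard families are constructed in Section 4. Sections 5, 6 treat
type $A$, and Section 7 treats types $D$, $E$. The classification is completed in
Section 8.

\section{Preliminaries}

\noindent From now on $\F$ is a field of characteristic $p\geq0$, and $G$ is a split
simply connected simple algebraic group over $\F$, with rank $d$, Coxeter number $h$,
and Lie algebra $\g$. Tori and Borel subgroups are defined over $\F$, and group
elements are $\F$-rational. We write $g\cdot x$ for the adjoint action and $g\cdot B$
for $gBg^{-1}$. The nodes of the Dynkin diagram are $1,\ldots,d$, and $i\sim j$ means
that $i,j$ are adjacent.
\medskip

\noindent A {\it pinning} consists of a split maximal torus $T$, simple roots
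$\gamma_1,\ldots,\gamma_d$, and nonzero root vectors $e_i\in\g_{\gamma_i}$. Any two
pinnings are conjugate under the adjoint group $G_{\rm ad}(\F)$. Given a pinning,
let $f_i\in\g_{-\gamma_i}$ be the vector for which $[e_i,f_i]$ is the coroot. Since $G$
is simply connected, these coroots form a basis for $\Lie(T)$. Complete the $e_i,f_i$
to a Chevalley system $\lbrace e_\gamma\rbrace$, and write $\exp(te_\gamma)$ for the
usual parametrization of a root subgroup. Let $B=TU$ and $B^-=TU^-$ be the positive
and negative Borel subgroups. Define $i^*$ by $\gamma_{i^*}=-w_0\gamma_i$, where $w_0$
is the longest element of the Weyl group.
\medskip

\noindent Let $\g=\bigoplus_k\g_k$ be the grading by height. For $u\in U$ and
$x\in\g_k$ we have $u\cdot x\in x+\g_{>k}$. In particular
\begin{equation}\label{eq:fix}
x\in\g_1,\quad u\in U,\quad u\cdot x\in\g_{\leq1}\qquad\Longrightarrow\qquad u\cdot x=x.
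\end{equation}
Put $H(B)=\g_{\geq-1}$, and let $N(B)$ be the set of elements in $\g_{\geq1}$ whose
component at each simple root is nonzero. Both sets are $B$-stable. So by conjugation
we obtain $H(B')$ and $N(B')$ for each Borel subgroup $B'$. For example
$H(B^-)=\g_{\leq1}$. Following \cite{LRT}, we call $x\in\g$ {\it Nil} if it lies in some
$N(B')$; these are the regular nilpotent elements. For such $x$, the Borel subgroups
$B'$ with $x\in H(B')$ are the $\F$-points of the {\it Peterson variety} of $x$;
see \cite{K96}.

\begin{lemma}\label{lem:unique}
A Nil element $x$ lies in $\Lie(B')$ for exactly one Borel subgroup $B'$. We denote
this subgroup by $B_x$.
\end{lemma}
\begin{proof}
We may assume $x\in N(B)$. By the Bruhat decomposition $B'=uw\cdot B$, with $u\in U$
and $w$ in the Weyl group. If $x\in\Lie(B')$ then
$u^{-1}\cdot x\in N(B)\cap\Lie(w\cdot B)$. Hence each $w^{-1}\gamma_i$ is positive, and $w=1$.
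\end{proof}

\noindent We will use folding in the following form; see \cite[Section~8]{St}, and
\cite{ALRR} for arbitrary fields. Suppose that $G$ is pinned, of type $B_d$
$(d\geq3)$, $C_d$ $(d\geq 2)$, $F_4$, or $G_2$. Then $G$ is the fixed subgroup for a
diagram automorphism of a pinned simply connected group $\tilde G$, of type
$D_{d+1}$, $A_{2d-1}$, $E_6$, or $D_4$ respectively. The group $U$ is the fixed subgroup
of $\tilde U$, and $\g_k\subseteq\tilde\g_k$. Each $e_i$ (resp.\ $f_i$) is the sum of the
$\tilde e_j$ (resp.\ $\tilde f_j$) over an orbit of nodes. The groups $G,\tilde G$ have
the same Coxeter number.
\medskip

\noindent Write the sum of the positive coroots as $\sum_i m_i\gamma_i^\vee$. This sum
takes the value $2$ on each simple root. Under folding, $m_i=\tilde m_j$ for each $j$ in
the orbit $i$. For the simply laced types the values are as follows \cite{Bou}.
\begin{center}
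\begin{tabular}{c|c|c}
type & $h$ & $m_1,\ldots,m_d$\\ \hline
$A_d$ & $d+1$ & $m_i=i(d+1-i)$\\
$D_d$ & $2d-2$ & $m_i=i(2d-1-i)$ for $i\leq d-2$; \ $m_{d-1}=m_d=\binom d2$\\
$E_6$ & $12$ & $16,22,30,42,30,16$\\
$E_7$ & $18$ & $34,49,66,96,75,52,27$\\
$E_8$ & $30$ & $92,136,182,270,220,168,114,58$
\end{tabular}
\end{center}
In each row, the primes that divide some $m_i$ are exactly the primes below $h$.
This proves the next lemma, in all types.

\begin{lemma}\label{lem:mi}
The integers $m_1,\ldots,m_d$ are all nonzero in $\F$ if and only if $p=0$ or $p\geq h$.
\end{lemma}

\section{LR pairs and their unipotent maps}

\begin{definition}
Elements $e,f\in\g$ form an {\it LR pair} if there is a pinning for which
\[
e=\sum_{i=1}^d e_i,\qquad\qquad f=\sum_{i=1}^d\varphi_if_i,\qquad\qquad 0\neq\varphi_i\in\F .
\]
We call $\lbrace\varphi_i\rbrace_{i=1}^d$ the {\it parameter sequence}. An {\it LR set} is a
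subset of $\g$ in which any two distinct members form an LR pair. An {\it LR $n$-tuple}
is an ordered LR set of size $n$.
\end{definition}

\noindent The pair determines the pinning, because $B=B_e$, $B^-=B_f$, and $T=B\cap B^-$.
When an LR pair $e,f$ is given, the notation of Section 2 refers to this pinning. By the
isomorphism theorem for pinned groups, $G$ has an automorphism $\omega$ that inverts $T$
and exchanges $e_i$ with $\varphi_if_i$ for each $i$. It exchanges $e$ with $f$, and $U$
with $U^-$.

\begin{lemma}\label{lem:crit}
Nil elements $x,y$ form an LR pair if and only if $B_x,B_y$ are opposite,
$x\in H(B_y)$, and $y\in H(B_x)$.
\end{lemma}
\begin{proof}
We have $N(B)\cap H(B^-)=N(B)\cap\g_1$ and $N(B^-)\cap H(B)=N(B^-)\cap\g_{-1}$.
\end{proof}

\begin{definition}\label{def:unip}
Let $e,f$ be an LR pair. A {\it companion} of $e,f$ is a Borel subgroup $B'\neq B,B^-$
such that $e,f\in H(B')$. A {\it unipotent map} for $e,f$ is an element $1\neq u\in U$
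such that $u\cdot e=e$ and $u\cdot f\in\g_{\leq1}$. Given such $u$, define scalars
$\rho_i=\rho_i(u)$ so that the $\g_1$-component of $u\cdot f$ is $\sum_i\rho_ie_i$.
\end{definition}

\noindent If $e,f,x$ is an LR triple then $B_x$ is a companion of $e,f$. In type $A$, the
corresponding element $u$ in the next result is the unipotent map $\mathbb A$ of
\cite[Section~21]{LRT}.

\begin{proposition}\label{prop:comp}
The following hold for an LR pair $e,f$.
\begin{enumerate}
\item[\rm (i)] Each companion is opposite to both $B$ and $B^-$.
\item[\rm (ii)] The map $u\mapsto u^{-1}\cdot B^-$ is a bijection from the unipotent maps
to the companions.
\item[\rm (iii)] Each companion has the form $v\cdot B$, where $1\neq v\in U^-$,
$v\cdot f=f$, and $v^{-1}\cdot e\in\g_{\geq-1}$.
\item[\rm (iv)] An element $u\in U$ is determined by $u\cdot f$.
\end{enumerate}
\end{proposition}
\begin{proof}
The group $U$ acts simply transitively on the Borel subgroups opposite to $B$. So by
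(\ref{eq:fix}), the map in (ii) is a bijection onto the companions opposite to $B$. In the
same way, the companions opposite to $B^-$ have the form given in (iii). Thus (ii), (iii)
are consequences of (i).

We prove (i). Let $B'=uw\cdot B$ be a companion, with $u\in U$. Then
$u^{-1}\cdot e\in N(B)\cap H(w\cdot B)$, so each $w^{-1}\gamma_i$ is positive or is the
negative of a simple root. Let $K$ be the set of nodes of the second kind. As is well
known for Peterson varieties (see \cite{IT}), $w$ must be the longest element $w_K$ of
the parabolic subgroup for $K$. Indeed, $w^{-1}w_K\gamma_i$ is simple for $i\in K$. For
$i\notin K$ the positive root $w^{-1}\gamma_i$ involves a simple root other than the
$-w^{-1}\gamma_k$ $(k\in K)$, and $w^{-1}w_K\gamma_i$ involves this simple root with the same
coefficient. So $w^{-1}w_K$ keeps all simple roots positive, and equals $1$.

Consequently, if $B'$ is not opposite to $B$ then $B'$ lies in a proper parabolic subgroup
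$P\supseteq B$. By symmetry, if $B'$ is not opposite to $B^-$ then $B'$ lies in a proper
parabolic subgroup $Q\supseteq B^-$. These cannot both happen. Otherwise $P\cap Q$ is a
parabolic subgroup containing $T$, so it contains the root subgroup for $\theta$ or for
$-\theta$, where $\theta$ is the highest root. But $Q$ does not contain the first, and $P$
does not contain the second.

So we may assume that $B'=v\cdot B$ with $v$ as in (iii), and we must exclude
$B'\subseteq P$. This inclusion would give $v\in P$. Write $v$ as a product of elements
$\exp(\xi_\gamma e_{-\gamma})$ with $\gamma$ positive. Let $y\neq0$ be the sum of the
$\xi_\gamma e_{-\gamma}$ over the roots $\gamma$ of least height for which $\xi_\gamma\neq0$.
From $v\cdot f=f$ we get $[y,f]=0$. Since $v\in P$, the supports of these roots $\gamma$ do
not cover the diagram. Choose a node $j$ outside their union and adjacent to it. The part
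of $[y,f]$ that involves $\gamma_j$ is $\varphi_j[y,f_j]$. It is nonzero, because
$[e_{-\gamma},f_j]=\pm e_{-\gamma-\gamma_j}$ when $j$ is outside the support of $\gamma$ and
adjacent to it. This contradiction proves (i).

To get (iv), note that an element of $U$ that fixes $f$ normalizes $B_f=B^-$, and so lies
in $U\cap B^-=1$.
\end{proof}

\begin{lemma}\label{lem:dual}
For each unipotent map $u$ of an LR pair, there is a unipotent map $u'$ of the same pair
such that
\[
\rho_{i^*}(u)\,\rho_i(u')=1\qquad\qquad(1\leq i\leq d).
\]
In particular each $\rho_i(u)$ is nonzero.
\end{lemma}
\begin{proof}
Write $u^{-1}\cdot B^-=v\cdot B$ as in Proposition~\ref{prop:comp}(iii), and put
$u'=\omega(v^{-1})$. Then $u'$ is a unipotent map, and the $\g_{-1}$-component of
$v^{-1}\cdot e$ is $\sum_i\rho_i(u')\varphi_if_i$. The element $uv$ carries $B$ to $B^-$, so
it lies in $w_0B$. It therefore induces a linear map
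\[
\g_{-1}\cong H(B)/\Lie(B)\longrightarrow H(B^-)/\Lie(B^-)\cong\g_1
\]
that sends $\F f_i$ to $\F e_{i^*}$. Since $uv\cdot f=u\cdot f$, this map sends
$\varphi_if_i$ to $\rho_{i^*}(u)e_{i^*}$. Since $uv\cdot(v^{-1}\cdot e)=e$, it sends
$\rho_i(u')\varphi_if_i$ to $e_{i^*}$. Comparing these gives the assertion.
\end{proof}

\section{The standard families}

\noindent Fix a pinning and put $x_\infty=e=\sum_ie_i$. In each example below we give an
LR pair $e,x_0$ and elements $u_t\in U$ $(t\in\F)$ that fix $e$. We put
$x_t=u_t\cdot x_0$, and call $\lbrace x_t\rbrace_{t\in\mathbb P^1(\F)}$ a {\it standard
family}. For $G={\rm SL}(V)$ we use a basis $v_0,\ldots,v_d$ of $V$ in which $e_i$ and $f_i$
are the matrix units in positions $(i-1,i)$ and $(i,i-1)$. We let $J$ denote the diagonal
matrix ${\rm diag}(1,0,1,0,\ldots)$.

\begin{example}\label{ex:P}
({\it The principal family.}) Assume that $p=0$ or $p\geq h$, and put $x_0=\sum_im_if_i$.
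By Lemma~\ref{lem:mi}, the pair $e,x_0$ is LR. There is a homomorphism ${\rm SL}_2\to G$ that
sends the upper unitriangular matrices into $U$, and whose differential sends the two
standard nilpotent generators of $\mathfrak{sl}_2$ to $e$ and $x_0$. This is the principal
homomorphism; see \cite{K59} for $p=0$ and \cite[Section~2.4]{Se} for $p\geq h$. Let $u_t$
be the image of $\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$. Then
\[
x_t=x_0+t[e,x_0]-t^2e .
\]
The $\g_0$-component shows that $u_t$ equals $\prod_i\exp(te_i)$, modulo the root subgroups
of height at least $2$.
\end{example}

\begin{example}\label{ex:B}
({\it The bipartite family.}) Assume that $G={\rm SL}(V)$ with $d=2m$, and that $p=0$ or
$p>m$. Let $e,x_0$ be the LR pair whose parameter sequence is given by the integers
\[
\varphi_i=\begin{cases} i/2&\mbox{if $i$ is even},\\ (i-d-1)/2&\mbox{if $i$ is odd}.\end{cases}
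\]
This sequence appears in \cite[Section~30]{LRT}. The formula gives
$\varphi_0=\varphi_{d+1}=0$ and $\varphi_{i+1}-\varphi_{i-1}=1$. Hence $[e^2,x_0]=e$ and
$[e,x_0^2]=x_0$, which are the relations of $\mathfrak{osp}(1|2)$; see \cite{BR}. Put
$u_t=\sum_{k=0}^mt^ke^{2k}/k!$. From $[e^{2k},x_0]=ke^{2k-1}$ and $e^{2m+1}=0$ we get
$[u_t,x_0]=teu_t$. Thus
\[
x_t=x_0+te .
\]
\end{example}

\begin{example}\label{ex:E}
({\it The exceptional family.}) Assume that $p=2$ and $G$ has type $D_4$. Let $o$ be the
branch node and let $a,b,c$ be the other nodes. Write $e_{oa}$ for the root vector at
$\gamma_o+\gamma_a$, and so on. Let $e_\theta$ be the highest root vector. The signs in a
Chevalley system play no role here. Put $x_0=\sum_if_i$ and $u_t=g'g$, where
\[
g=\exp(te_{oa})\exp(te_{ob})\exp(te_{oc}),\qquad\qquad g'=\exp(t^2e_{oabc}).
\]
The four factors commute. The element $g$ fixes $e_o$ and sends
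\begin{gather*}
e_a\mapsto e_a+t(e_{oab}+e_{oac})+t^2e_\theta,\qquad\qquad f_a\mapsto f_a+te_o,\\
f_o\mapsto f_o+t(e_a+e_b+e_c)+t^2y+t^3e_\theta,
\end{gather*}
where $y=e_{oab}+e_{oac}+e_{obc}$. The element $g'$ fixes $e_a,f_o$ and everything in
$\g_{\geq 2}$, and sends $e_o\mapsto e_o+t^2e_\theta$ and $f_a\mapsto f_a+t^2e_{obc}$. The same
formulas hold after permuting $a,b,c$. So for $x=\sum_i\xi_ie_i$,
\begin{equation}\label{eq:D4}
\begin{split}
u_t\cdot x=x&+t(\xi_a+\xi_b)e_{oab}+t(\xi_a+\xi_c)e_{oac}+t(\xi_b+\xi_c)e_{obc}\\
&+t^2(\xi_o+\xi_a+\xi_b+\xi_c)e_\theta .
\end{split}
\end{equation}
In particular $u_t$ fixes $e$. We have $g\cdot x_0=x_0+te+t^2y+t^3e_\theta$, and $g'$ adds
$t^2y+t^3e_\theta$ to this. Thus
\[
x_t=x_0+te .
\]
The elements $e,x_0,u_t$ are fixed by all diagram automorphisms. So by folding, they also
define a family for the types $B_3$ and $G_2$.
\end{example}

\begin{definition}
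In Examples~\ref{ex:P} and \ref{ex:E}, an {\it associate} of $x_t$ is a nonzero scalar
multiple of $x_t$. In Example~\ref{ex:B}, it is an element $x_t(\zeta J+\zeta'(I-J))$ with
$\zeta,\zeta'\in\F$ nonzero. In all cases we abbreviate $B(t)=B_{x_t}$.
\end{definition}

\noindent By ${\rm PSL}_2(\F)$ we mean the image of ${\rm SL}_2(\F)$ in ${\rm PGL}_2(\F)$. It is
doubly transitive on $\mathbb P^1(\F)$.

\begin{lemma}\label{lem:exist}
The following hold for each standard family.
\begin{enumerate}
\item[\rm (i)] For each $\sigma\in{\rm PSL}_2(\F)$, some element of $G$ carries the
associates of $x_t$ onto the associates of $x_{\sigma(t)}$ for all $t$.
\item[\rm (ii)] Each associate of $x_t$ is Nil, with Borel subgroup $B(t)$.
\item[\rm (iii)] For $t\neq t'$, an associate of $x_t$ and an associate of $x_{t'}$ form an
LR pair.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $u_s\cdot x_t=x_{s+t}$. Let $\omega$ be the automorphism for the pair $e,x_0$. The
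formulas for $x_t$ show that $\omega(x_t)$ is a multiple of $x_{1/t}$. So $\omega(u_s)$ sends
$x_t$ to a multiple of $x_{t/(st+1)}$. The maps $t\mapsto s+t$ and $t\mapsto t/(st+1)$ generate
${\rm PSL}_2(\F)$. In Example~\ref{ex:B} the map $\omega$ is the inverse transpose followed by a
diagonal conjugation, so both $u_s$ and $\omega(u_s)$ commute with $J$. This proves (i). By (i)
it is enough to check (ii), (iii) for $t=\infty$ and $t'=0$, where they are clear.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $t,t',t''\in\mathbb P^1(\F)$ be distinct. Let $x$ be a Nil element such that $B_x=B(t)$
and $x\in H(B(t'))\cap H(B(t''))$. Then $x$ is an associate of $x_t$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:exist}(i) we may assume that $t=\infty$ and $t'=0$. Then
$x=\sum_i\xi_ie_i$ with each $\xi_i\neq0$. Since $B(t'')=u_{t''}\cdot B^-$, the element
$u_{t''}$ fixes $x$ by (\ref{eq:fix}). In Example~\ref{ex:P}, the terms of height $2$ give
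$[e,x]=0$, so $\xi_i=\xi_j$ for $i\sim j$. In Example~\ref{ex:B}, the terms of height $3$ give
$[e^2,x]=0$, so $\xi_i=\xi_{i+2}$. In Example~\ref{ex:E}, the $\xi_i$ are all equal by
(\ref{eq:D4}).
\end{proof}

\begin{definition}
Let $e,f$ be an LR pair, and form the available standard families using its pinning. A
unipotent map for $e,f$ is called {\it standard} if it equals $u_t$ for one of these families
and some $t\neq0$. The corresponding companion is $B(-t)$.
\end{definition}

\section{Toeplitz matrices and type $A$}

\noindent In Sections 5, 6 we take $G={\rm SL}(V)$ with $d\geq2$. Then $i^*=d+1-i$. Let $e,f$
be an LR pair. Put $\varphi_0=\varphi_{d+1}=0$ and $\delta_i=\varphi_{i+1}-\varphi_i$ for
$0\leq i\leq d$. The first few facts below have counterparts for LR triples in
\cite[Sections~14--16]{LRT}. We need them for unipotent maps, so we include the proofs.
\medskip

\noindent Suppose that $u\in U$ fixes $e$. Then $u$ is upper triangular and Toeplitz:
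\[
u=\sum_{k=0}^d\alpha_ke^k,\qquad\qquad u^{-1}=\sum_{k=0}^d\beta_ke^k .
\]
Here $\alpha_0=\beta_0=1$, $\beta_1=-\alpha_1$, and $\alpha_2+\beta_2=\alpha_1^2$. Put
$\alpha_{d+1}=\beta_{d+1}=0$. Expanding $ufu^{-1}$ as $\sum_{j,k}\alpha_j\beta_k\,e^jfe^k$ gives
\begin{equation}\label{eq:entry}
(u\cdot f)_{i,\,i+r-1}=\sum_{j=0}^r\alpha_j\beta_{r-j}\varphi_{i+j}.
\end{equation}
For a unipotent map $u$, the cases $r=1,2$ read
\begin{equation}\label{eq:rhoA}
(u\cdot f)_{i,i}=\alpha_1\delta_i,\qquad\qquad\rho_i=\alpha_2\delta_i-\beta_2\delta_{i-1}.
\end{equation}

\begin{lemma}\label{lem:bip}
Let $u$ be a unipotent map with $\alpha_1=0$. Then $\alpha_2\neq0$, the integer $d$ is even, and
$u$ commutes with $J$. Moreover
\begin{equation}\label{eq:bip}
u\cdot f=f+\alpha_2\sum_{i=1}^d(\varphi_{i+1}-\varphi_{i-1})e_i .
\end{equation}
\end{lemma}
\begin{proof}
Line (\ref{eq:bip}) comes from (\ref{eq:rhoA}). The top row of the equation $uf=(u\cdot f)u$
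gives $\varphi_{k+1}\alpha_{k+1}=\rho_1\alpha_{k-1}$ for $1\leq k\leq d$. By
Lemma~\ref{lem:dual} we have $\rho_1\neq0$. So for $0\leq k\leq d$, the scalar $\alpha_k$ vanishes
exactly when $k$ is odd. The case $k=d$ gives $\alpha_{d-1}=0$, so $d$ is even.
\end{proof}

\noindent Let $x\mapsto x^\tau$ be the reflection of a matrix in its antidiagonal. This is an
antiautomorphism that preserves heights and fixes the upper triangular Toeplitz matrices. Note
that $f^\tau=\sum_i\varphi_{i^*}f_i$. Part (i) of the next lemma is Nomura's construction
\cite[Section~5]{N2}.

\begin{lemma}\label{lem:third}
Let $u$ be a unipotent map, and put $z=u^{-1}\cdot f^\tau$.
\begin{enumerate}
\item[\rm (i)] The elements $e,f,z$ form an LR triple, and $B_z=u^{-1}\cdot B^-$.
\item[\rm (ii)] There exists $\zeta\in\F$ such that
$\alpha_1\varphi_{i^*}=\zeta\varphi_i\rho_{i^*}$ for $1\leq i\leq d$.
\end{enumerate}
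\end{lemma}
\begin{proof}
The element $z$ is Nil, with the stated Borel subgroup. It is tridiagonal, since
$z=(u\cdot f)^\tau$. Now (i) holds by Lemma~\ref{lem:crit} and Proposition~\ref{prop:comp}.

Write $B_z=v\cdot B$ as in Proposition~\ref{prop:comp}(iii). Since $v$ commutes with $f$, it is a
polynomial $I+\zeta f+\cdots$ in $f$. The element $y=v^{-1}\cdot z$ lies in
$N(B)\cap H(B^-)\subseteq\g_1$. So $z=v\cdot y$ has $\g_1$-component $y$ and $\g_0$-component
$\zeta[f,y]$. From $z=(u\cdot f)^\tau$ we get $y=\sum_i\rho_{i^*}e_i$ and
$z_{k,k}=\alpha_1\delta_{d-k}$. Therefore $z_{0,0}+\cdots+z_{i-1,i-1}$ equals both
$-\alpha_1\varphi_{i^*}$ and $-\zeta\varphi_i\rho_{i^*}$.
\end{proof}

\begin{proposition}\label{prop:sym}
Assume that $\varphi_{i^*}/\varphi_i$ is independent of $i$. Let $u$ be a unipotent map with
$\alpha_1\neq0$. Then after multiplying $f$ by a nonzero scalar,
\[
\varphi_i=m_i\quad(1\leq i\leq d),\qquad\qquad u\cdot f=f+\alpha_1[e,f]-\alpha_1^2e .
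\]
Moreover $u$ is standard, for the principal family.
\end{proposition}
\begin{proof}
Let $\varepsilon$ be the common ratio, so that $\varepsilon^2=1$ and
$\delta_{d-i}=-\varepsilon\delta_i$. By Lemma~\ref{lem:third}(ii), $\rho_i$ is a nonzero constant
$\rho$. By (\ref{eq:rhoA}), the equation $\rho_i=\rho_{i^*}$ becomes
\begin{equation}\label{eq:eps}
\alpha_2\delta_i-\beta_2\delta_{i-1}=\varepsilon(\beta_2\delta_i-\alpha_2\delta_{i-1})
\qquad\qquad(1\leq i\leq d).
\end{equation}
Suppose that $\varepsilon\neq1$. Then $p\neq2$, and (\ref{eq:eps}) gives
$\alpha_1^2(\delta_i-\delta_{i-1})=0$. So $\varphi_i=i\varphi_1$ for $0\leq i\leq d+1$. This forces
$p=d+1$, and $d$ is even. Also $u\cdot f=f+\rho e+\alpha_1\varphi_1I$. The map $f+\rho e$ is singular,
because it sends $JV$ into the smaller space $(I-J)V$. So the nilpotent map $u\cdot f$ has the
nonzero eigenvalue $\alpha_1\varphi_1$, which is absurd.

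Hence $\varepsilon=1$. Taking $i=1$ in (\ref{eq:eps}) gives $(\alpha_2-\beta_2)\varphi_2=0$. So
$\alpha_2=\beta_2$ and $2\alpha_2=\alpha_1^2$, and in particular $p\neq2$. Now
$\rho=\alpha_2(\delta_i-\delta_{i-1})$, and we scale $f$ so that $\delta_i-\delta_{i-1}=-2$. From
$\delta_d=-\delta_0$ we get $\delta_0=d$. Thus $\varphi_i=i(d+1-i)=m_i$ and $\rho=-\alpha_1^2$. The last
assertion holds by Lemma~\ref{lem:mi} and Proposition~\ref{prop:comp}(iv).
\end{proof}

\section{LR quadruples in type $A$}

\noindent Each Nil element $x$ has a flag $\lbrace\ker x^{i+1}\rbrace_{i=0}^d$, whose stabilizer is
$B_x$. For an LR triple, let $\mathcal I$ be the algebra of elements in ${\rm End}(V)$ that leave
invariant every subspace in its three flags. Call the triple {\it bipartite} if
$\mathcal I\neq\F I$. This does not depend on the order of the triple. The next lemma shows that
it agrees with the usage in \cite{LRT}. The lemma is essentially contained in
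\cite[Sections~19, 20]{LRT} and \cite[Theorems~1.3, 1.4]{N2}.

\begin{lemma}\label{lem:I}
Let $e,f,x$ be an LR triple, and let $u$ be the unipotent map of $e,f$ for the companion $B_x$.
\begin{enumerate}
\item[\rm (i)] If $\alpha_1\neq0$ then $\mathcal I=\F I$. If $\alpha_1=0$ then $\mathcal I=\F I+\F J$.
\item[\rm (ii)] Each element of $N(B_e)\cap H(B_f)\cap H(B_x)$ equals $eD$ for an invertible
$D\in\mathcal I$.
\item[\rm (iii)] We have $u\cdot x=f^\tau D$ for an invertible $D\in\mathcal I$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A matrix $D$ preserves the flags of $e,f$ if and only if it is diagonal. Then $uDu^{-1}$ is
upper triangular with diagonal $D$. It is lower triangular if and only if $D$ preserves the flag
of $x$. So $\mathcal I$ consists of the diagonal matrices that commute with $u$. Now use
Lemma~\ref{lem:bip}.

(ii) Such an element has the form $\sum_i\xi_ie_i$ with each $\xi_i\neq0$, and commutes with $u$ by
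(\ref{eq:fix}). If $\alpha_1\neq0$ then $\xi_i=\xi_{i+1}$. If $\alpha_1=0$ then $\alpha_2\neq0$, so
$\xi_i=\xi_{i+2}$.

(iii) Apply (ii) to the triple $x,e,f$ and the element $z$ from Lemma~\ref{lem:third}. This gives
$x=zD$ for an invertible $D\in\mathcal I$, and $u$ commutes with $D$.
\end{proof}

\begin{proposition}\label{prop:quad}
Let $e,f,x,y$ be an LR quadruple. Let $u,u'$ be the unipotent maps of $e,f$ for the companions
$B_x,B_y$. Then $u,u'$ are standard, for the same family.
\end{proposition}
\begin{proof}
Suppose first that none of the three triples containing $e$ is bipartite. The pairs $e,x$ and
$e,u\cdot x$ are conjugate. So by Lemma~\ref{lem:I}(iii), the parameter sequence of $e,x$ is
proportional to the reverse of that of $e,f$. The same holds with $f,x$ replaced by $x,y$ or by
$y,f$. After these three reversals, we find that the parameter sequence of $e,f$ is proportional
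to its own reverse. By Proposition~\ref{prop:sym}, both $u$ and $u'$ are standard for the principal
family.

In this situation the fourth triple $f,x,y$ is not bipartite either. Indeed, by
Lemma~\ref{lem:exist}(i) its Borel subgroups can be moved to $B(\infty),B(0),B(-t)$ for some
$t\neq0$, and $u_t$ has $\alpha_1=t$. Any member of the quadruple can play the role of $e$ here.
So it is impossible that exactly one of the four triples is bipartite. If two of them are
bipartite, then the matrix $J$ for their common pair preserves all four flags, and all four
triples are bipartite. It remains to treat this case.

By Lemma~\ref{lem:bip} the integer $d$ is even, and $u,u'$ commute with $J$. Put
$w=u'u^{-1}\neq1$. By Lemma~\ref{lem:I}(iii),
\[
(w\cdot f^\tau)D=w\cdot(u\cdot x)=u'\cdot x
\]
for an invertible $D\in\F I+\F J$. This element lies in $\g_{\leq1}$, since $x\in H(B_y)$. Hence
$w\cdot f^\tau\in\g_{\leq1}$. Applying $\tau$ gives $w^{-1}\cdot f\in\g_{\leq1}$. So $w^{-1}$ is a
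unipotent map for $e,f$. Its parameter $\alpha_1$ is zero, so its parameter $\alpha_2$ is nonzero.

By (\ref{eq:bip}) we have $u'\cdot f=f+z$, where $z$ is a nonzero multiple of
$\sum_i(\varphi_{i+1}-\varphi_{i-1})e_i$. Then $u\cdot f=w^{-1}\cdot f+w^{-1}\cdot z$. So
$w^{-1}\cdot z\in\g_{\leq1}$, and $w^{-1}$ commutes with $z$ by (\ref{eq:fix}). The terms of height $3$
give $[e^2,z]=0$. This means that $\varphi_{i+1}-\varphi_{i-1}$ depends only on the parity of $i$. Since
$\varphi_0=\varphi_{d+1}=0$, there exist $\zeta,\zeta'\in\F$ such that
\[
\varphi_i=\zeta\,\frac i2\quad(i\mbox{ even}),\qquad\qquad
\varphi_i=\zeta'\,\frac{i-d-1}2\quad(i\mbox{ odd}).
\]
The $\varphi_i$ are nonzero for $1\leq i\leq d$. So $p=0$ or $p>d/2$, and $f$ is an associate of the
element $x_0$ in Example~\ref{ex:B}. Since $u$ commutes with $J$, it is a unipotent map for $e,x_0$.
By (\ref{eq:bip}) we have $u\cdot x_0=x_0+\alpha_2e$. So $u=u_{\alpha_2}$ by
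Proposition~\ref{prop:comp}(iv). The same reasoning applies to $u'$.
\end{proof}

\section{The unipotent maps in types $D$ and $E$}

\noindent In this section $G$ has type $D_d$ $(d\geq4)$, $E_6$, $E_7$, or $E_8$. We fix an LR pair
$e,f$ and a unipotent map $u$. Let $o$ be the branch node, with neighbors $a,b,c$. If $a$ has a
neighbor other than $o$, we call it $a'$, and similarly for $b,c$. Define
\[
\lambda_i=2\varphi_i-\sum_{j\sim i}\varphi_j\qquad\qquad(1\leq i\leq d).
\]
Our method is to restrict $u$ to the paths in the diagram, where it becomes a Toeplitz matrix.
\medskip

\noindent For a set $K$ of nodes, let $G_K$ be the subgroup generated by the root subgroups whose
roots are supported on $K$. Let $u_K\in G_K$ be the image of $u$ under the projection of the
parabolic subgroup for $K$ onto its Levi factor. The differential of this projection is
equivariant. So $u_K$ fixes $\sum_{i\in K}e_i$. Moreover, for $j\in K$ the elements $u\cdot f_j$ and
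$u_K\cdot f_j$ have the same component in $\g_0$, and at each root supported on $K$. In particular,
$u\cdot f_j$ has no component at a root $\gamma$ unless $j$ lies in, or is adjacent to, the support
of $\gamma$.
\medskip

\noindent Let $\pi=i_1i_2\cdots i_k$ be a directed path. Identify $G_\pi$ with ${\rm SL}_{k+1}$ so that
$e_{i_r}$ is the matrix unit in position $(r-1,r)$. Let $e_\pi$ be the root vector given by the
matrix unit in position $(0,k)$. The matrices $u_\pi$ and $u_\pi^{-1}$ are Toeplitz. Let
$\alpha(\pi)$ and $\beta(\pi)$ be their $(0,k)$-entries. Then the parameters $\alpha_r,\beta_r$ of
$u_\pi$ equal $\alpha(\pi'),\beta(\pi')$ for every subpath $\pi'$ of $\pi$ with $r$ nodes. Reversing
$\pi$ changes the identification by $g\mapsto\Sigma(g^\tau)^{-1}\Sigma$, where
$\Sigma={\rm diag}(1,-1,1,\ldots)$. Therefore
\begin{equation}\label{eq:rev}
\alpha(i_k\cdots i_2i_1)=(-1)^k\beta(i_1i_2\cdots i_k).
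\end{equation}
By (\ref{eq:entry}), the coefficient of $e_\pi$ in $u\cdot f_j$ is
\begin{equation}\label{eq:coef}
\begin{cases}
\alpha_r\beta_{k+1-r}&\mbox{if $j=i_r$},\\
\beta(j\pi)&\mbox{if $j\pi$ is a path},\\
\alpha(\pi j)&\mbox{if $\pi j$ is a path}.
\end{cases}
\end{equation}
The only other nodes $j$ that can contribute are those adjacent to an interior node of $\pi$.

\begin{lemma}\label{lem:st}
There exist $s,t\in\F$ such that $\alpha(i)=s$ for all nodes $i$, and $\alpha(ij)=\beta(ij)=t$ for all
$i\sim j$. We have $s^2=2t$ and
\begin{equation}\label{eq:uf}
u\cdot f=f+s[e,f]-t\sum_i\lambda_ie_i .
\end{equation}
Moreover $t\neq0$, and $\lambda_i\lambda_{i^*}$ is nonzero and independent of $i$.
\end{lemma}
\begin{proof}
The Toeplitz property gives $\alpha(i)=\alpha(j)$ for $i\sim j$, and $\alpha(ij)=\alpha(jk)$ for each path
$ijk$. At the branch node,
\[
\alpha(ao)=\alpha(ob)=\alpha(co)=\alpha(oa)=\alpha(bo)=\alpha(oc).
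\]
This common value $t$ propagates along each leg, in both directions. By (\ref{eq:rev}) we have
$\beta(ij)=t$, so $2t=s^2$. The $\g_0$-component of $u\cdot f_j$ is $s[e_j,f_j]$. By (\ref{eq:coef}),
$\rho_i=-s^2\varphi_i+t\sum_{j\sim i}\varphi_j=-t\lambda_i$. This proves (\ref{eq:uf}). A formula of the same
kind holds for the map $u'$ in Lemma~\ref{lem:dual}, and that lemma gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:branch}
The following hold for any ordering of $a,b,c$.
\begin{enumerate}
\item[\rm (i)] $\alpha(aob)+\alpha(aoc)+\alpha(boc)=st$.
\item[\rm (ii)] If $p=2$ then the coefficient of $e_{aob}$ in $u\cdot f_c$ is $t^2$.
\item[\rm (iii)] If $p=2$ and $a'$ exists, then $\beta(a'aob)+\beta(a'aoc)=t^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the vector representation of $G_K$ for $K=\lbrace a',a,o,b,c\rbrace$. It has a basis of weight
vectors on which the nonzero actions of the $e_i$ are
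\[
z_3\overset{a'}\longmapsto z_2\overset{a}\longmapsto z_1\overset{o}\longmapsto z_0,\qquad
\begin{matrix} z_0\overset{c}\longmapsto y_b\overset{b}\longmapsto y_0,\\
z_0\overset{b}\longmapsto y_c\overset{c}\longmapsto y_0,\end{matrix}\qquad
y_0\overset{o}\longmapsto y_1\overset{a}\longmapsto y_2\overset{a'}\longmapsto y_3 .
\]
The $f_i$ reverse these arrows. If $a'$ does not exist, omit $a',y_3,z_3$. For basis vectors $v,w$
let $\langle v,w\rangle$ be the coefficient of $v$ in $u_Kw$. It can be computed from $u_L$, where $L$ is
the support of the difference of the two weights. Thus $\langle y_2,y_b\rangle=\alpha(aob)$ and
$\langle y_3,y_b\rangle=\alpha(a'aob)$, and similarly with $c$ in place of $b$. For $G_{boc}={\rm SL}_4$
the vectors $y_1,y_0,y_b,y_c,z_0,z_1$ span the exterior square of the natural module. They
correspond to
\[
v_0\wedge v_1,\quad v_0\wedge v_2,\quad v_1\wedge v_2,\quad v_0\wedge v_3,\quad
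v_1\wedge v_3,\quad v_2\wedge v_3 .
\]
Taking $2\times2$ minors of $u_{boc}$ we get
\[
\langle y_1,z_0\rangle=st-\alpha(boc),\qquad\qquad\langle y_1,z_1\rangle=t^2-s\,\alpha(boc).
\]
Since $u_K$ commutes with $\sum_{i\in K}e_i$,
\begin{gather*}
\langle y_2,y_b\rangle+\langle y_2,y_c\rangle=\langle y_1,z_0\rangle,\qquad\qquad
\langle y_2,z_0\rangle=\langle y_1,z_1\rangle,\\
\langle y_3,y_b\rangle+\langle y_3,y_c\rangle=\langle y_2,z_0\rangle .
\end{gather*}
The first equation is (i). Now let $p=2$. Then $s=0$, so $\langle y_2,z_0\rangle=t^2$. We have
$f_cu_K^{-1}y_b=z_0-sy_c=z_0$. So the coefficient of $y_2$ in $u_Kf_cu_K^{-1}y_b$ is $t^2$. Since
$e_{aob}y_b=y_2$, this is (ii). The third equation gives $\alpha(a'aob)+\alpha(a'aoc)=t^2$. This implies
(iii), because $\beta_4=\alpha_2^2-\alpha_4$ for a Toeplitz matrix with $\alpha_1=0$.
\end{proof}

\begin{proposition}\label{prop:two}
Assume that $p=2$. Then $G$ has type $D_4$. After multiplying $f$ by a nonzero scalar, each
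$\varphi_i=1$ and $u\cdot f=f+te$.
\end{proposition}
\begin{proof}
Here $s=0$ and $\lambda_i=\sum_{j\sim i}\varphi_j$. The coefficient of $e_{aob}$ in $u\cdot f$ is zero. By
(\ref{eq:rev}), (\ref{eq:coef}), and Lemma~\ref{lem:branch}(ii),
\begin{equation}\label{eq:ht3}
t^2(\varphi_o+\varphi_c)+\beta(a'aob)\varphi_{a'}+\beta(b'boa)\varphi_{b'}=0,
\end{equation}
where terms for missing nodes are omitted. For $D_4$ this gives $\varphi_c=\varphi_o$, and likewise
$\varphi_a=\varphi_b=\varphi_o$. The formula for $u\cdot f$ then comes from (\ref{eq:uf}).

Suppose that the type is not $D_4$. Label the nodes so that $c$ is an end node and $a'$ exists. Then
$\lambda_c=\varphi_o$ and $\lambda_a=\varphi_o+\varphi_{a'}$. We will show that $\lambda_a^2=\lambda_c^2$. This gives
$\lambda_a=\lambda_c$, and contradicts $\varphi_{a'}\neq0$. The node $c^*$ is an end node adjacent to $o$, so
$\lambda_{c^*}=\lambda_c$. By Lemma~\ref{lem:st} it is enough to show that $\lambda_{a^*}=\lambda_a$. We have
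$a^*=a$ unless the type is $E_6$, in which case $a^*=b$. In type $E_6$, add the three equations
(\ref{eq:ht3}) for the paths $aob$, $aoc$, $boc$. By Lemma~\ref{lem:branch}(iii) the sum is
\[
t^2(\varphi_o+\lambda_o+\varphi_{a'}+\varphi_{b'})=0 .
\]
Also $\lambda_o^2=\lambda_c^2$, so $\lambda_o=\lambda_c=\varphi_o$. Hence $\varphi_{a'}=\varphi_{b'}$ and
$\lambda_a=\lambda_b$, as required.
\end{proof}

\begin{proposition}\label{prop:odd}
Assume that $p\neq2$. After multiplying $f$ by a nonzero scalar, each $\varphi_i=m_i$ and
$u\cdot f=f+s[e,f]-s^2e$.
\end{proposition}
\begin{proof}
Here $st\neq0$. For a path $ijk$ we have $\beta(ijk)=2st-s^3-\alpha(ijk)=-\alpha(ijk)$. So
$\alpha(kji)=\alpha(ijk)$ by (\ref{eq:rev}). For $i\sim j$ the coefficient of $e_{ij}$ in $u\cdot f$ is zero,
so by (\ref{eq:coef}),
\begin{equation}\label{eq:ht2}
st(\varphi_i-\varphi_j)=\sum_{k\sim i,\ k\neq j}\alpha(kij)\varphi_k-\sum_{k\sim j,\ k\neq i}\alpha(ijk)\varphi_k .
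\end{equation}

We claim that $a,b,c$ can be labelled so that $\alpha$ takes a single value $\mu$ on all three-node paths,
except possibly $boc$ and its reverse. Two three-node paths inside a four-node path have the same
value. In type $E$ this makes $\alpha$ constant on all three-node paths. In type $D_d$ with $d\geq5$ it
proves the claim, if we let $b,c$ be end nodes. In type $D_4$ we have $i^*=i$, so
$\lambda_i=\pm\lambda_o$ for all $i$. Label the nodes so that $\lambda_b=\lambda_c$, that is, $\varphi_b=\varphi_c$.
Comparing (\ref{eq:ht2}) for the edges $ob$ and $oc$ then gives $\alpha(aob)=\alpha(aoc)$. This
establishes the claim.

Put $\kappa=3\mu-st$. By Lemma~\ref{lem:branch}(i) we have $\alpha(boc)=\mu-\kappa$. Now (\ref{eq:ht2}) becomes
\begin{align}
\kappa(\varphi_i-\varphi_j)&=\mu(\lambda_i-\lambda_j)\qquad\mbox{for each edge $ij$ other than $ob$, $oc$},\label{eq:k1}\\
\kappa(\varphi_o-\varphi_b-\varphi_c)&=\mu(\lambda_o-\lambda_b)=\mu(\lambda_o-\lambda_c).\label{eq:k2}
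\end{align}

We show that $\kappa=0$. In type $E$ this holds since $\alpha(boc)=\mu$. So suppose that the type is $D_d$
and $\kappa\neq0$. If $d\geq5$ then $\mu\neq0$; otherwise (\ref{eq:k1}) gives
$\varphi_{a'}=\varphi_a=\varphi_o$ and $\lambda_a=0$. So $\lambda_b=\lambda_c$ by (\ref{eq:k2}). For $d=4$ the same
equality holds by our labelling. In either case $\varphi_b=\varphi_c$ and $\lambda_{i^*}=\lambda_i$ for all $i$. By
Lemma~\ref{lem:st}, each $\lambda_i=\pm\lambda_o$. The left side of (\ref{eq:k2}) is $-\kappa\lambda_b\neq0$. Therefore
$\lambda_b=-\lambda_o$ and $\kappa=2\mu$. Now (\ref{eq:k1}), (\ref{eq:k2}) show that there is a scalar $\nu$ with
\[
2\varphi_i-\lambda_i=\nu\quad(i\neq b,c),\qquad\qquad4\varphi_b-\lambda_b=\nu .
\]
Number the nodes other than $b,c$ as $1,2,\ldots,d-2$, starting from the free end. Then
$\nu=2\varphi_1-\lambda_1=\varphi_2$ and $\nu=2\varphi_2-\lambda_2$. Hence $\nu=\lambda_2=\pm\lambda_o$. But then one of
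$2\varphi_o=\nu+\lambda_o$ and $4\varphi_b=\nu-\lambda_o$ is zero. This contradiction shows that $\kappa=0$.

We now have $3\mu=st\neq0$. So $p\neq3$, and $\lambda_i$ is independent of $i$ by (\ref{eq:k1}), (\ref{eq:k2}).
Scale $f$ so that each $\lambda_i=2$. Then the Cartan matrix sends both $(\varphi_i)$ and $(m_i)$ to
$(2,\ldots,2)$. Its determinant is $1$, $2$, $3$, or $4$, which is nonzero in $\F$. So $\varphi_i=m_i$. The
formula for $u\cdot f$ comes from (\ref{eq:uf}).
\end{proof}

\section{The classification of LR sets}

\noindent We return to an arbitrary $G$, and begin with the version that requires only two elements.

\begin{theorem}\label{thm:two}
Assume that $G$ does not have type $A$. Then an LR pair $e,f$ has a companion if and only if one of
the following holds:
\begin{enumerate}
\item[\rm (i)] $p=0$ or $p\geq h$, and $\varphi_i/m_i$ is independent of $i$;
\item[\rm (ii)] $p=2$, the type is $G_2$, $B_3$, or $D_4$, and $\varphi_i$ is independent of $i$.
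\end{enumerate}
Every unipotent map is standard. The companions are the $B(t)$ with $0\neq t\in\F$, for the principal
family in case {\rm (i)} and the exceptional family in case {\rm (ii)}.
\end{theorem}
\begin{proof}
In cases (i), (ii) these $B(t)$ are companions, by Lemma~\ref{lem:exist}. Conversely, let $u$ be a
unipotent map. If $G$ is simply laced, put $\tilde G=G$; otherwise let $\tilde G$ be as in Section 2.
Then $e,f$ is an LR pair in $\tilde\g$, and $u$ is a unipotent map for it. If $\tilde G$ has type $D$ or
$E$, apply Propositions~\ref{prop:two}, \ref{prop:odd}. Otherwise $G$ has type $C_d$ and $\tilde G$ has type
$A_{2d-1}$. The parameter sequence in $\tilde\g$ is then symmetric, and $\alpha_1\neq0$ by Lemma~\ref{lem:bip}
because the rank is odd. So Proposition~\ref{prop:sym} applies.

In view of Lemma~\ref{lem:mi}, in all cases (i) or (ii) holds. After scaling $f$ we have $f=x_0$ and
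$u\cdot x_0=x_t$ for some $t\neq0$. So $u=u_t$ by Proposition~\ref{prop:comp}(iv).
\end{proof}

\begin{theorem}\label{thm:main}
Let $S$ be a subset of $\g$ with at least three members, and with at least four members if $G$ has
type $A$. Then the following are equivalent:
\begin{enumerate}
\item[\rm (i)] $S$ is an LR set;
\item[\rm (ii)] for some pinning, one of the families in Examples~\ref{ex:P}--\ref{ex:E}, and some subset
$\Lambda\subseteq\mathbb P^1(\F)$, the set $S$ consists of one associate of $x_t$ for each $t\in\Lambda$.
\end{enumerate}
\end{theorem}
\begin{proof}
${\rm (ii)}\Rightarrow{\rm (i)}$ This is Lemma~\ref{lem:exist}(iii).

\noindent ${\rm (i)}\Rightarrow{\rm (ii)}$ Choose distinct $e,f\in S$ and use their pinning. Each other $x\in S$
gives a companion $B_x$, and hence a unipotent map. These maps are all standard, for one and the same
family. Outside type $A$ this holds by Theorem~\ref{thm:two}. In type $A_d$ with $d\geq2$ it holds by
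Proposition~\ref{prop:quad}. In type $A_1$ it holds because $U$ consists of the elements $u_t$ from
Example~\ref{ex:P}. So each $B_x$ $(x\in S)$ has the form $B(t)$. By Lemma~\ref{lem:crit}, distinct members of
$S$ give distinct values of $t$. By Lemmas~\ref{lem:crit} and \ref{lem:rigid}, each $x$ is an associate of the
corresponding $x_t$.
\end{proof}

\noindent Call two LR $n$-tuples {\it similar} if an element of $G_{\rm ad}(\F)$ carries the Borel subgroups of
the first to those of the second, in order. For the tuples in Theorem~\ref{thm:main}, Lemma~\ref{lem:rigid}
shows that this is the same as conjugacy up to associates. Let $\Gamma={\rm PGL}_2(\F)$ for the principal and
bipartite families, and let $\Gamma={\rm PSL}_2(\F)$ for the exceptional family.

\begin{theorem}\label{thm:similar}
Fix a pinning and an integer $n\geq3$, with $n\geq4$ if $G$ has type $A$. Each LR $n$-tuple is similar to
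$(x_{t_1},\ldots,x_{t_n})$ for a unique standard family, and for distinct points $t_1,\ldots,t_n$ of
$\mathbb P^1(\F)$. Two sequences of points give similar tuples if and only if they lie in the same
$\Gamma$-orbit.
\end{theorem}
\begin{proof}
Existence holds by Theorem~\ref{thm:main} and the conjugacy of pinnings. Two families are available at once
only in type $A_{2m}$. There they are distinguished by the algebra $\mathcal I$, by Lemma~\ref{lem:I}(i).

Consider two sequences $(t_k)$, $(t'_k)$ for the same family. By Lemma~\ref{lem:exist}(i) we may assume that both
begin with $\infty,0$. They then lie in the same $\Gamma$-orbit if and only if there is a nonzero $r\in\F$ with
$t'_k=rt_k$ for all $k\geq3$, where $r$ must be a square for the exceptional family.

The elements of $G_{\rm ad}(\F)$ that fix $B$ and $B^-$ act by $e_i\mapsto\xi_ie_i$, with arbitrary nonzero
$\xi_i\in\F$. Such an element carries $B(t)$ to $B(t')$ if and only if it conjugates $u_t$ to $u_{t'}$. For
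$t\neq0$ this requires
\begin{center}
\begin{tabular}{c|c}
family & condition\\ \hline
principal & $t'/t=\xi_i$ for all $i$\\
bipartite & $t'/t=\xi_i\xi_{i+1}$ for $1\leq i<d$\\
exceptional & $t'/t=\xi_o\xi_a=\xi_o\xi_b=\xi_o\xi_c$ and $(t'/t)^2=\xi_o\xi_a\xi_b\xi_c$
\end{tabular}
\end{center}
For $B_3$ and $G_2$ the last row is read in $D_4$, with $\xi_i$ constant on the orbits of nodes. In each row
$t'/t$ is determined by the $\xi_i$, and in the last row it equals the square $\xi_a^2$. Conversely, let
$0\neq\xi\in\F$. Taking all $\xi_i=\xi$ carries $B(t)$ to $B(\xi t)$ for the principal family, and to
$B(\xi^2t)$ for the exceptional family. Taking $\xi_i$ alternately $\xi$ and $1$ carries $B(t)$ to $B(\xi t)$
for the bipartite family.
\end{proof}

\noindent We finish with some consequences of Theorem~\ref{thm:main}.

\begin{corollary}
If at least one of Examples~\ref{ex:P}--\ref{ex:E} is available for $G$ and $\F$, then the largest cardinality
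of an LR set is $|\F|+1$. If none is available, then it is at most $3$ in type $A$, and equals $2$ in every
other type.
\end{corollary}

\begin{corollary}
Let $\dim V=d+1\geq2$ and $n\geq4$. There exist $n$ linear transformations of $V$, any two of which form an
LR pair, if and only if $n\leq|\F|+1$ and at least one of the following holds: $p=0$; $p>d$; $d$ is even and
$p>d/2$.
\end{corollary}

\begin{remark}
The requirement that the components $V_i$ be lines cannot be dropped if one wants a list. Let $d\geq 2$, and
take $n\geq3$ members $x_{t_k}$ of the principal family on $V$. Take invertible maps $g_k$ on a
finite-dimensional space $W$. Any two of the maps $x_{t_k}\otimes g_k$ lower and raise a decomposition of
$V\otimes W$ whose components have dimension $\dim W$. An isomorphism between two such tuples, with the same
$t_k$, preserves the kernels of all powers of these maps. By Lemma~\ref{lem:I}(i) it therefore has the form
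$I\otimes g$. So the wider problem contains the classification of $n$-tuples of invertible matrices under
simultaneous conjugation, which is wild.
\end{remark}

\end{document}
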